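\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb,mathrsfs,hyperref}

\newcommand{\ix}{\mathscr{X}}
\newcommand{\iy}{\mathscr{Y}}
\newcommand{\iz}{\mathscr{Z}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cJ}{\mathscr{J}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cQ}{\mathscr{Q}}
\newcommand{\cR}{\mathscr{R}}
\newcommand{\cU}{\mathscr{U}}
\newcommand{\cV}{\mathscr{V}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\nc}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\II}{\mathbb{I}^2}
\newcommand{\tQ}{\mathfrak{t}_{\Q}}
\newcommand{\Ain}{A_{\mathrm{in}}}
\newcommand{\Aorb}{A_{\mathrm{orb}}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Spec}{Spec}
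\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\euler}{eu}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{An inertial product for Artin stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 55N32, 14C15. Secondary: 14D23, 14L24, 14E18}

\begin{abstract}
We construct an \emph{inertial Chow ring} for every smooth complex quotient stack with a quasi-projective good moduli space. Stabilizers may be non-Abelian and of any dimension. The ring is spanned by the Chow groups of the twisted sectors, with explicit relations, and its product comes from letting two loops collide. For a Deligne-Mumford stack it is the Chen-Ruan orbifold Chow ring.

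The orbifold Chow rings on the two sides of any wall in geometric invariant theory are the limits at $q=0$ and $q=\infty$ of the inertial Chow ring of the stack on the wall. For a crepant wall this family is graded. This extends the toric theorem of Borisov, Chen and Smith to all reductive groups.
\end{abstract}

\maketitle

\section{Introduction}

The orbifold product of \cite{CR04,AGV02}, like the other inertial products of \cite{EJK16}, is defined for stacks with finite stabilizer. Many stacks of interest do not have this property. In particular, when an orbifold and a crepant resolution of it are adjacent quotients in geometric invariant theory (GIT), the stack which contains them both is an Artin stack. There the usual definition fails. There are infinitely many twisted sectors, and the multiplication map of the double inertia stack is not proper.

In this paper we extend the orbifold product to Artin stacks. Let $\ix=[X/G]$ be a smooth stack with quasi-projective good moduli space $M$, and let $L$ be the line bundle given by a character $\chi$. We use a presentation of the kind described in Section~\ref{sec.notation}; one always exists. For $s\in G$ of finite order, write $\ix^s=[X^s/G^s]$, where $G^s$ is the centralizer. Consider the $\Q$-vector space spanned by the symbols
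\[
q^c a,\qquad a\in A^*(\ix^s)_\Q,\quad c\in\Q,\quad \chi(s)=e^{-2\pi i c},
\]
where $s$ runs over conjugacy classes. A cocharacter $\lambda$ of $G^s$ moves $s$ to nearby elements $s_\tau=s\lambda(e^{2\pi i\tau})$, and its attracting set gives a \emph{Hall induction} map $\Ind_\lambda\colon A^*(\ix^{s_\tau})_\Q\to A^*(\ix^s)_\Q$. The \emph{inertial Chow group} $\Ain(\ix,L)$ is the quotient by the relations
\begin{equation}\label{eq.hall}
q^c\,\Ind_\lambda(a)=q^{c-\tau\langle\chi,\lambda\rangle}\,a .
\end{equation}
Omitting $L$ and $q$ gives a group $\Ain(\ix)$. Our results are the following.
\begin{enumerate}
\item The group $\Ain(\ix,L)$ is a commutative, associative $\Q[q^{\pm1}]$-algebra, independent of the presentation (Theorems~\ref{thm.ring} and~\ref{thm.sectors}). It is graded by codimension plus age if a power of the canonical bundle descends to $M$ (Proposition~\ref{prop.age}).
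\item If $\ix$ is Deligne-Mumford, then $\Ain(\ix)$ is the orbifold Chow ring $\Aorb(\ix)$ (Theorem~\ref{thm.orb}).
\item Replace $L$ by a sufficiently divisible power. If the $L$-semistable locus $\iy\subset\ix$ is Deligne-Mumford, then the symbols with $c\ge0$ span a subring $F$ with $F/qF\cong\Aorb(\iy)$ (Theorem~\ref{thm.kirwan}).
\end{enumerate}
Applying (3) to $L$ and to $L^{-1}$ puts the orbifold Chow rings on the two sides of a wall into one algebraic family over $\Pro^1$ (Corollary~\ref{crl.wall}). Ruan's conjectures \cite{Ru06} predict such a family in the crepant case. We do not identify ours with the one defined by Gromov-Witten invariants.

The product comes from the space of formal loops in $\ix$ whose image in $M$ has no pole. Given two cycles on this space, we place them at two points of the affine line and specialize as the points come together. For an orbifold, the collision produces a singular curve, and the obstruction bundle measures the failure of that curve to be seminormal.

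\subsection*{Review of Previous Related Work}
Fantechi-G\"ottsche \cite{FG03} described the orbifold product of a quotient by a finite group. Formulas for the obstruction bundle in terms of logarithmic traces were given in \cite{JKK07,EJK10}, and \cite{EJK16} developed these into the theory of inertial pairs. For torus actions, Goldin-Holm-Knutson \cite{GHK07} allowed infinite stabilizers and obtained a ring which surjects onto the orbifold cohomology of a quotient. Yasuda \cite{Ya04} related twisted sectors to twisted arcs. For Artin stacks, Huang-Satriano-Usatine \cite{HSU26} use the cyclotomic inertia to give an additive interpretation of stringy Hodge numbers. Hall induction comes from the theory of cohomological Hall algebras \cite{KS11}.

Borisov-Chen-Smith \cite{BCS05} joined the orbifold Chow ring of a complete toric stack to the Chow ring of a toric crepant resolution by a flat family. Hu \cite[Problem 3.9]{Hu05} asked how orbifold cohomology and Chow groups change across a general wall, and suggested looking for a theory attached to the singular quotient on the wall. In Gromov-Witten theory, Coates-Iritani-Jiang \cite{CIJ18} proved the crepant transformation conjecture for toric complete intersections, and Gonz\'alez-Woodward \cite{GW12} proved a wall-crossing formula for reductive groups. The closest analogue of our ring is the loop-group-equivariant Floer cohomology of Pomerleano-Teleman \cite{PT24}, which they use to compute the quantum cohomology of anticanonical quotients of monotone manifolds.

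Several of our tools are borrowed. Fusion is due to Beilinson-Drinfeld, and was applied to loop spaces in \cite{KV04} and to Coulomb branches in \cite{BFN18}. Our use of Newton's method on loop spaces follows Drinfeld \cite{Dr06}, and Section~\ref{sec.placid} is a version for Chow groups of the theory of placid schemes \cite{Ra15}. The extensions of a loop to a twisted arc were described as a convex subset of a building by Groechenig-Wyss-Ziegler \cite{GWZ25}. Their existence is a theorem of Bejleri-Inchiostro-Satriano \cite{BIS25}.

\section{Background material}

\subsection{Background notation}\label{sec.notation}
The ground field is $\nc$, and $A(\iz)$ denotes the direct sum of the rational Chow groups of a quotient stack $\iz$ \cite{EG98}. Stacks of finite type have affine diagonal. Throughout, $\ix$ is a smooth equidimensional quotient stack with a good moduli space $p\colon\ix\to M$, where $M$ is quasi-projective, and $\T$ is its tangent class.

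A \emph{presentation} of $\ix$ is a finite list of vector bundles whose joint frame bundle $X$ is affine over $M$. Then $\ix=[X/G]$, where $G$ is a product of general linear groups. When a line bundle $L$ is given, we put it last in the list, so that $G=G_1\times G_0$ with $G_0=\Gm$, and $\chi$ is the projection to $G_0$. Otherwise $G_0$ is trivial. We fix an equivariant closed embedding of $X$ in a $G$-vector bundle $\cV$ over $M$.

\begin{df}
A presentation is \emph{framed} if the equivariant bundle $TX$ is an iterated extension of bundles coming from representations of $G$.
\end{df}

Any presentation becomes framed when the bundle $TX$ is added to the list.

\begin{lm}\label{lm.ci}
For a framed presentation there is a composite of affine bundles $M'\to M$ such that $X'=X\times_MM'$ is the zero scheme of an equivariant polynomial map $f\colon V\to W$ of representations. Moreover, there is an equivariant map $\sigma\colon V\to\operatorname{Hom}(W,V)$ with $df\circ\sigma=1$ on $X'$.
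\end{lm}
\begin{proof}
Jouanolou's trick gives an affine bundle $M'\to M$ with $M'$ affine. After passing to a vector bundle over $M'$ we may assume that $T_{M'/M}$ is trivial. Equivariant extensions split on the affine variety $X'$, so $TX'$ comes from a representation $U$. Embed $X'$ in a representation $V_0$. Its normal bundle in $V_0\oplus U$ is then $X'\times V_0$. By reductivity, this trivialization lifts to an equivariant map $V_0\oplus U\to V_0$ whose zero scheme is a disjoint union $X'\sqcup X''$. Choose an invariant polynomial $h$ equal to $1$ on $X'$ and $0$ on $X''$, and adjoin a variable $y$ and the equation $hy=1$. This gives $f$. An equivariant splitting of $df$ on $X'$ extends to $V$, again by reductivity.
\end{proof}

\subsection{The orbifold product}
Suppose that $\ix$ is Deligne-Mumford, and let $e_1,e_2,\mu\colon\II\ix\to I\ix$ send a pair $(g,h)$ of automorphisms to $g$, $h$ and $gh$. The ring $\Aorb(\ix)$ is $A(I\ix)$ with the product
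\begin{equation}\label{eq.orb}
(a,b)\longmapsto\mu_*\bigl(e_1^*a\cdot e_2^*b\cdot\euler(\cR)\bigr),\qquad \cR=\bigl(\T\otimes H^1(C,\cO_C)\bigr)^H .
\end{equation}
Here $\euler$ is the top Chern class, $H=\langle g,h\rangle$, and $C\to\Pro^1$ is the $H$-cover with monodromies $g,h,(gh)^{-1}$ at $0,1,\infty$ \cite{FG03,JKK07,EJK10}. The bundle $\cR$ is unchanged if $H$ is replaced by a finite group with two generators mapping to $g$ and $h$.

\subsection{Chow groups of stacks of infinite type}\label{sec.placid}
A \emph{tower} is a sequence $\cdots\to\iz_1\to\iz_0$ of quotient stacks of finite type in which each map is a composite of affine bundles and of gerbes banded by vector bundles. Pullback along such a map is an isomorphism on Chow groups.

\begin{df}
A \emph{model} of a stack $\iz$ is a morphism $\cP\to\iz$ which is the limit of a sequence of affine bundles, together with an expression of $\cP$ as the limit of a tower $(\iz_i)$. If a model exists, we call $\iz$ \emph{stably placid} and put $A(\iz)=A(\iz_0)$.
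\end{df}

This group does not depend on the model. By taking a fiber product over $\iz$, it is enough to compare two towers $(\iz_i)$ and $(\iz'_j)$ with the same limit $\cP$. Compatible affine atlases present $\cP$ as a limit of affine groupoids, so the usual limit arguments show that $\cP\to\iz_j'$ factors through some $\iz_i$. The map $\iz_i\to\iz_j'$ is flat with geometrically irreducible fibers, because $\cP\to\iz'_j$ is and $\cP\to\iz_i$ is faithfully flat. Pullback along these maps, and along those in the opposite direction, gives mutually inverse isomorphisms.

A representable morphism of finite presentation $\iz'\to\iz$ descends, after pullback to $\cP$, to some $\iz_i$. Thus $\iz'$ is also stably placid. We obtain proper pushforward, restriction to open substacks and the localization sequence for such morphisms. We also have exterior products, and Gysin maps for morphisms of smooth base varieties. All of these commute with flat pullback, so they are independent of the model and satisfy the identities of \cite{Fu98}.

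An \emph{ind-stack} will mean a countable increasing union of stably placid stacks along closed immersions of finite presentation. Its Chow group is the direct limit. A \emph{cover} is a morphism of ind-stacks which is surjective on $\nc$-points and is a countable union of representable proper morphisms of finite presentation.

\begin{lm}\label{lm.descent}
\begin{enumerate}
\item If $\cU\to\iz$ is a cover, then $A(\iz)$ is the coequalizer of $A(\cU\times_\iz\cU)\rightrightarrows A(\cU)$.
\item Let $\cU$ and $\cU'$ be ind-stacks over a stack $\cQ$. Suppose that the projections between their iterated fiber products over $\cQ$ are covers. Then $A(\cU\times_\cQ\cU)\rightrightarrows A(\cU)$ and $A(\cU'\times_\cQ\cU')\rightrightarrows A(\cU')$ have the same coequalizer.
\end{enumerate}
\end{lm}
\begin{proof}
Since $\nc$ is uncountable, a decreasing sequence of non-empty constructible subsets of the limit of a tower has a common $\nc$-point (cf.\ \cite[Lemma 2.4]{DL99}). Hence each stably placid piece of $\iz$ is covered by a single proper piece of $\cU$. Part (1) now follows from Kimura's theorem, which is the same statement for a proper surjection of finite type \cite[Theorem 1.8]{Kim92}. By (1), both coequalizers in (2) equal the quotient of $A(\cU\times_\cQ\cU')$ by the relations coming from $\cU\times_\cQ\cU\times_\cQ\cU'$ and $\cU\times_\cQ\cU'\times_\cQ\cU'$.
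\end{proof}

\section{Loops and the fusion product}

\subsection{Bounded loops}
Given a $\nc$-algebra $R$ and $\epsilon_1,\dots,\epsilon_k\in R$, put $\pi=\prod(z-\epsilon_i)$. Let $O$ be the $\pi$-adic completion of $R[z]$, and let $K=O[1/\pi]$. A \emph{lattice} in a vector bundle on $\Spec K$ is an extension to a vector bundle on $\Spec O$.

\begin{df}
The space of \emph{bounded loops} with $k$ poles is the functor over $\A^k$ given by
\[
\cB_k=X(K)\times_{M(K)}M(O).
\]
We set $\cL_k=[\cB_k/G(O)]$, and we write $\cB$ and $\cL$ for the fibers of $\cB_1$ and $\cL_1$ over $0$.
\end{df}

Thus $\cL_k$ classifies bounded loops in $\ix$ together with a lattice in each bundle of the presentation. It is exhausted by the closed substacks on which the loop has a pole of bounded order in $\cV$. Two properties are clear from the definition. The restriction of $\cL_k$ to a hyperplane $\epsilon_i=\epsilon_j$ is $\cL_{k-1}$. Its restriction to the locus where the first $j$ points avoid the others is that of $\cL_j\times\cL_{k-j}$. Translation identifies $\cL_1$ with $\cL\times\A^1$.

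We call a presentation \emph{admissible} if every $\cL_k$ is an ind-stack in the sense of Section~\ref{sec.placid}.

\begin{prop}\label{prop.placid}
A framed presentation is admissible.
\end{prop}
\begin{proof}
Use the notation of Lemma~\ref{lm.ci}. The map $\cB_k(X')\to\cB_k(X)$ is a base change of $M'(O)\to M(O)$, which is a limit of affine bundles. So we may assume $X=X'$. Fix $n$, and put
\[
Y=\{u\in\pi^{-n}V(O)\mid f(u)=0\},\qquad Y_m=\{v\in\pi^{-n}V(O)\mid f(v)\in\pi^mW(O)\}.
\]
Boundedness asks that finitely many invariant polynomials have no pole, which is a closed condition of finite presentation on $Y$. It is therefore enough to find a model of $[Y/G(O)]$. We claim that for $m\gg0$ the $G(O)$-equivariant map
\begin{equation}\label{eq.newton}
Y\times\pi^mW(O)\longrightarrow Y_m,\qquad (u,w)\longmapsto u+\sigma(u)w
\end{equation}
is an isomorphism.

Below, $N$ denotes a constant depending only on $n$, $f$ and $\sigma$. Taylor's formula gives $f(u+\sigma(u)w)\equiv w$ modulo $\pi^{2m-N}$, so the map is defined. Let $v\in Y_m$. For each $w\in\pi^mW(O)$, the map $u\mapsto v-\sigma(u)w$ is a $\pi$-adic contraction of $\pi^{-n}V(O)$, so it has a unique fixed point $u(w)$. The entries of $df\circ\sigma-1$ lie in the ideal generated by $f$, so $df_v\,\sigma(v)\equiv1$ modulo $\pi^{m-N}$. It follows that if $w\equiv w'$ modulo $\pi^j$, then
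\[
f(u(w))-f(u(w'))\equiv-(w-w')\pmod{\pi^{j+m-N}}.
\]
Thus $w\mapsto w+f(u(w))$ is a contraction of $\pi^mW(O)$, and exactly one $w$ satisfies $f(u(w))=0$. This proves the claim, functorially in $R$.

For $l\gg0$, the scheme $Y_m$ is the preimage of a closed subscheme $Y_{m,l}$ of $\pi^{-n}V(O)/\pi^lV(O)$. Hence $[Y_m/G(O)]$ is the limit of the tower $[Y_{m,l}/G(O/\pi^{l+n})]$, and \eqref{eq.newton} makes it a model of $[Y/G(O)]$.
\end{proof}

The lattices in a vector bundle on $\Spec K$ are parametrized by an increasing union of proper algebraic spaces of finite presentation over $R$. Indeed, they form the $z$-stable locus in the Grassmannian of a Tate module, which is ind-proper by \cite[\S3]{Dr06}. Consequently, adding bundles to an admissible presentation keeps it admissible, and the maps which forget the new lattices are covers.

\subsection{The product}
Fix an admissible presentation. For $a_1,\dots,a_k\in A(\cL)$, the exterior product $a_1\times\dots\times a_k$ is a class on $\cL_k$ over the complement of the diagonals in $\A^k$. Extend it to a class $\alpha\in A(\cL_k)$, and apply the Gysin map $0^!$ of the origin. The result $0^!\alpha\in A(\cL)$ is independent of the extension. Indeed, two extensions differ by a sum of classes supported over diagonal hyperplanes, and $0^!$ kills these because a hyperplane has trivial normal bundle.

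\begin{df}
The \emph{fusion product} $a_1\star a_2$ is the class $0^!\alpha$ for $k=2$.
\end{df}

\begin{prop}
The fusion product on $A(\cL)$ is commutative and associative.
\end{prop}
\begin{proof}
Commutativity follows by exchanging $\epsilon_1$ and $\epsilon_2$. Let $\alpha$ extend $a_1\times a_2\times a_3$, let $\beta$ extend $a_1\times a_2$, and let $i$ denote the inclusion of the hyperplane $\epsilon_1=\epsilon_2$ in $\A^2$ or $\A^3$. By homotopy invariance, $i^!\beta\in A(\cL\times\A^1)$ is the pullback of $a_1\star a_2$. Where $\epsilon_3\neq\epsilon_1,\epsilon_2$, the classes $\alpha$ and $\beta\times a_3$ differ by a class supported over $\epsilon_1=\epsilon_2$, which $i^!$ kills. So $i^!\alpha\in A(\cL_2)$ extends $(a_1\star a_2)\times a_3$, and $0^!\alpha=(a_1\star a_2)\star a_3$. By symmetry, $0^!\alpha$ also equals $a_1\star(a_2\star a_3)$.
\end{proof}

The ring $A(\cL)$ depends on the presentation, since it remembers the lattices. Let $\cQ$ be the stack of bounded loops in $\ix$ with a lattice in $L$ alone (or with no lattice, if $L$ is not given). We use $\cQ$ only to form fiber products.

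\begin{df}\label{df.ain}
The \emph{inertial Chow group} $\Ain(\ix,L)$, or $\Ain(\ix)$ if $L$ is not given, is the coequalizer of $p_{1*},p_{2*}\colon A(\cL\times_\cQ\cL)\rightrightarrows A(\cL)$. We write $q$ for the operator induced by $z\in G_0(K)$.
\end{df}

\begin{thm}\label{thm.ring}
The fusion product descends to $\Ain(\ix)$ and to $\Ain(\ix,L)$, where it is $\Q[q^{\pm1}]$-bilinear. These rings do not depend on the admissible presentation.
\end{thm}
\begin{proof}
The stack $\cL\times_\cQ\cL$ belongs to the presentation in which every bundle other than $L$ is listed twice. Its projections $p_1,p_2$ and its diagonal $\Delta$ extend to ind-proper maps over $\A^2$, which are product maps where $\epsilon_1\ne\epsilon_2$. Proper pushforward commutes with $0^!$, so $p_{1*}$ and $p_{2*}$ are multiplicative. Therefore
\[
(p_{1*}\beta-p_{2*}\beta)\star a=(p_{1*}-p_{2*})(\beta\star\Delta_*a),
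\]
and the relations form an ideal. The action of $z-\epsilon_1\in G_0(K)$ on $\cL_2$ shows that $(qa)\star b=q(a\star b)$.

Any two presentations are contained in their union. Forgetting the additional lattices is multiplicative, for the same reason as above, and it induces an isomorphism of coequalizers by Lemma~\ref{lm.descent}.
\end{proof}

The identity element is exhibited in Proposition~\ref{prop.unit}.

\section{Twisted sectors and age}

\subsection{Twisted arcs}
In this section $\pi=z$. Let $\tQ$ be the space of rational cocharacters of the diagonal torus of $G$, and let $\cV=\bigoplus\cV_\beta$ be the weight decomposition. For $x\in\tQ$ put $s=e^{-2\pi ix}$ and
\[
\cH_x=\{u\in\cB\mid \ord u_\beta\ge\beta(x)\text{ for all }\beta\}.
\]
This is a closed subscheme of finite presentation in a piece of $\cB$. It is stable under the parahoric subgroup $P_x\subset G(K)$, which consists of the $g$ such that $z^{-x}gz^x$ has no pole. We set $\cJ_x=[\cH_x/P_x]$.

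If $rx$ is integral, then $u\mapsto z^{-x}u$ identifies $\cH_x$ with the arcs in $X$ in the variable $z^{1/r}$ having monodromy $s$. Thus $\cJ_x$ is the stack of \emph{twisted arcs} of type $s$. Since $X$ is smooth, it is the limit of the tower of twisted jets, which begins with $\ix^s$. In particular,
\[
A(\cJ_x)=A(\ix^s).
\]
Let $\widetilde W_1$ be the extended affine Weyl group of $G_1$. Its orbits on $\tQ$ correspond to pairs consisting of the conjugacy class of $s$ and the number $c=\chi(x)$. Each orbit has a representative whose $G_1$-coordinates lie in $(-1,0]$. For this representative $P_x\subset G(O)$, so there is a proper map $\cJ_x\to\cL$. We write $q^ca$ for the image of $a\in A(\ix^s)$. When $c\in(-1,0]$, this map equips a twisted arc with its lattices of invariant sections.

Divide $\tQ$ into cells by the hyperplanes $\beta(x)\in\Z$, where $\beta$ is a root, a weight of $\cV$, or a coordinate. Write $x\preceq x'$ if $x$ lies in the closure of the cell of $x'$. In that case $\cH_{x'}\subset\cH_x$ and $P_{x'}\subset P_x$, and the map $\cJ_{x'}\to\cJ_x$ is proper.

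To describe this map, write $x'=x-\tau\lambda$, with $\lambda$ a cocharacter and $\tau>0$. The element attached to $x'$ is $s_\tau=s\lambda(e^{2\pi i\tau})$. A weight which is integral at $x'$ has the same value at $x$, so
\begin{equation}\label{eq.range}
X^{s_\theta}=(X^s)^\lambda\quad\text{and}\quad G^{s_\theta}=(G^s)^\lambda\qquad\text{for }0<\theta\le\tau .
\end{equation}
Let $X^s_\lambda\subset X^s$ and $G^s_\lambda\subset G^s$ be the attracting sets of $\lambda$. \emph{Hall induction} $\Ind_\lambda$ is pullback followed by pushforward in the diagram
\[
\ix^{s_\tau}\longleftarrow[X^s_\lambda/G^s_\lambda]\longrightarrow\ix^s .
\]
Comparing orders of vanishing shows that $\cH_{x'}$ is the preimage of $X^s_\lambda$ in $\cH_x$, and that $P_{x'}$ is the preimage of $G^s_\lambda$ in $P_x$. Hence pushforward along $\cJ_{x'}\to\cJ_x$ is $\Ind_\lambda$.

\subsection{Generators and relations}
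A rational point of the extended Bruhat-Tits building of $G$ over $\nc((z))$ has the form $b=gx$, with $g\in G_1(K)$ and $x\in\tQ$. Put $\cH_b=g\cH_x$. For $u\in\cB(\nc)$, the set $\{b\mid u\in\cH_b\}$ is convex, because it is defined by linear inequalities in each apartment. It is also non-empty. Indeed, by \cite[Theorem 1.1]{BIS25}, a point of $\ix$ over a discretely valued field, whose image in $M$ extends over the valuation ring, itself extends over a root stack.

We need the next lemma for some subsets of $\cB$ as well as for $\cB$ itself. Let $Z\subset\cB$ be closed, of finite presentation on each piece, and invariant under $G_1(K)\times G_0(O)$. Define $\Ain(Z)$ as in Definition~\ref{df.ain}, with $[Z/G(O)]$ in place of $\cL$.

\begin{lm}\label{lm.convex}
Let $Z_x\subset Z\cap\cH_x$ be closed $P_x$-invariant subsets of finite presentation, permuted by $\widetilde W_1$, and put $Z_{gx}=gZ_x$. Suppose that $\{b\mid u\in Z_b\}$ is non-empty and convex for each $u\in Z(\nc)$. Then $\Ain(Z)$ is the quotient of
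\[
\bigoplus_{x\in\tQ/\widetilde W_1}A([Z_x/P_x])
\]
obtained by identifying, for each $x\preceq x'$, the two pushforwards from $[(Z_x\cap Z_{x'})/P_{x'}]$.
\end{lm}
\begin{proof}
Put $\cU=\coprod_x[Z_x/P_x]$. The projections between the fiber products of $\cU$ and $[Z/G(O)]$ over $\cQ$ are closed in bundles of partial affine flag varieties. They are surjective by hypothesis, so they are covers. By Lemma~\ref{lm.descent}, $\Ain(Z)$ is the coequalizer of $A(\cU\times_\cQ\cU)\rightrightarrows A(\cU)$. The stacks $[(Z_x\cap Z_{x'})/P_{x'}]$, which we call \emph{edge stacks}, map properly to $\cU\times_\cQ\cU$. So the stated relations hold.

Conversely, a point of $\cU\times_\cQ\cU$ is a triple $(u,b,b')$ with $u\in Z_b\cap Z_{b'}$. Join $b$ to $b'$ by a segment in an apartment. Subdividing it gives rational points $b=b_0,\dots,b_l=b'$ in which consecutive points are comparable under $\preceq$. By convexity, $u\in Z_{b_j}$ for all $j$. Chains $(u,b_0,\dots,b_l)$ of a given type form an iterated fiber product of edge stacks over $\cU$, which is proper over each of its edges and vertices. These countably many chain stacks cover $\cU\times_\cQ\cU$. Hence every class on $\cU\times_\cQ\cU$ is a sum of classes pushed forward from chain stacks. For a class on a chain stack, the pushforwards to $b_j$ and $b_{j+1}$ differ by one of the stated relations.
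\end{proof}

\begin{thm}\label{thm.sectors}
The group $\Ain(\ix,L)$ is spanned by the symbols $q^ca$. Its defining relations are \eqref{eq.hall}, for all cocharacters $\lambda$ of $G^s$ and all rational $\tau>0$ satisfying \eqref{eq.range}. The same holds for $\Ain(\ix)$ with $q$ omitted.
\end{thm}
\begin{proof}
Apply Lemma~\ref{lm.convex} with $Z_x=\cH_x$. This gives the relations \eqref{eq.hall} for $x\preceq x-\tau\lambda$. A longer segment satisfying \eqref{eq.range} can be subdivided into such segments. At each intermediate point $\lambda$ acts trivially on the sector, so $\Ind_{\pm\lambda}$ is the identity there, and \eqref{eq.hall} holds for the whole segment.
\end{proof}

\subsection{The age grading}
As in \cite{EJK10}, $\age(s)$ is the rank of the logarithmic trace of $s$ on $\T=TX-\mathfrak g$. We call $\ix$ \emph{crepant} if a power of $\det\T$ descends to $M$. Deligne-Mumford stacks have this property.

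\begin{prop}\label{prop.age}
If $\ix$ is crepant, then $\deg(q^ca)=\operatorname{codim}a+\age(s)$ defines a grading of the ring $\Ain(\ix,L)$.
\end{prop}
\begin{proof}
Use a framed presentation and the notation of Proposition~\ref{prop.placid}. By \eqref{eq.newton}, a class on $\cL$ is an equivariant class on $Y_m$. Let $\delta$ be its codimension relative to the lattice $V(O)$, minus the codimension of $\pi^mW(O)$ in $W(O)$. This number does not change if $\pi^mW(O)$ is replaced by a smaller lattice. The definition makes sense over $\A^k$, is additive for exterior products, and is preserved by $0^!$. So $\delta$ is a grading of the ring $A(\cL)$.

The bundle $\det\T$ is given by the character $\kappa=\det V-\det W$. Locally on $M$ there is a nowhere vanishing semi-invariant $\phi$ of weight $d\kappa$, for some $d>0$. The total order of $\phi(u)$, divided by $d$, is a locally constant function $\gamma$ on $\cL_k$. It is independent of $\phi$ and additive over distinct poles. Hence $\delta-\gamma$ is also a grading of the ring. Changing the lattices by $g\in G(K)$ changes both $\delta$ and $\gamma$ by $\ord\kappa(g)$, so $\delta-\gamma$ descends to $\Ain(\ix,L)$.

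For the image of $a\in A(\cJ_x)$ we have $\gamma=\kappa(x)$. Summing over the weights of $V-W-\mathfrak g$, where the last term accounts for $\dim G(O)/P_x$, we get
\[
\delta=\operatorname{codim}a+\sum_\beta\lceil\beta(x)\rceil=\operatorname{codim}a+\age(s)+\kappa(x).\qedhere
\]
\end{proof}

\section{The orbifold product is the fusion product}

\subsection{Colliding branch points}
Let $H$ be a finite group with generators $g,h$, and let $w\colon C\to\Pro^1$ be the associated $H$-cover. Let $D$ be the reduced fiber over $\infty$, and let $e$ be the order of $gh$. Put
\[
\Sigma=\Spec\bigoplus_{k\ge0}H^0(C,kD)\,t^k,\qquad z=wt^e .
\]
This is a normal surface with $\Sigma/H=\Spec\nc[z,t]$, so it is finite and flat over that plane. The action of $H$ is free away from the curve $\pi=z(z-t^e)=0$. Over $t\ne0$, the stack $[\Sigma/H]$ is the root stack along $z=0$ and $z=t^e$ with orders those of $g$ and $h$.

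The fiber $\Sigma_0$ over $t=0$ has coordinate ring $\bigoplus_k H^0(kD)/H^0((k-1)D)$. It is a reduced union of lines through a point fixed by $H$. Its normalization $\widetilde\Sigma_0$ has coordinate ring $\bigoplus_{k\ge0}H^0(\cO_D(kD))$, and $[\widetilde\Sigma_0/H]$ is a root stack of the $z$-line with monodromy $gh$. Let $\Sigma^+_0$ be the seminormalization, obtained from $\widetilde\Sigma_0$ by identifying the origins. In degree $k\geq1$, the quotient $\cO_{\Sigma_0^+}/\cO_{\Sigma_0}$ is the kernel of the surjection $H^1((k-1)D)\to H^1(kD)$. Summing over $k$ gives an isomorphism of representations of $H$,
\begin{equation}\label{eq.gaps}
\cO_{\Sigma_0^+}/\cO_{\Sigma_0}\cong H^1(C,\cO_C).
\end{equation}

Let $B$ be the $t$-line, mapped to $\A^2$ by $(0,t^e)$, and let $\cL_B$ be the pullback of $\cL_2$. Let $\cN\to B$ be the stack of maps to $\ix$ from the $\pi$-adic completion of $[\Sigma/H]$. The subschemes $\pi^l=0$ of $\Sigma$ are finite and flat over $B$, and taking $H$-invariants is exact. Hence $\cN$ is the limit of a tower of stacks which are smooth over $B$.

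Taking lattices of invariant sections gives a morphism
\[
\nu\colon\cN\longrightarrow\cL_B .
\]
It is representable and of finite presentation. Indeed, a point over $(u,\Lambda)$ is an equivariant lattice $\widetilde\Lambda$ on $\Sigma$, with $\widetilde\Lambda^H=\Lambda$, in which $u$ has no pole. Since $H$ acts freely where $\pi\neq0$, such a lattice lies between $\cO_\Sigma\otimes\Lambda$ and $\pi^{-N}\cO_\Sigma\otimes\Lambda$, for some $N$ depending only on $\Sigma$.

The points of $C$ over $0$ and $1$ with monodromy $g$ and $h$ give sections of $\Sigma\to B$, and hence evaluation maps $e_1,e_2$ from $\cN$ to the twisted sectors. Let $a$ and $b$ be classes on sectors whose orders divide those of $g$ and $h$. Over $t\neq0$, the stack $\cN$ is the product of $B\setminus0$ with two stacks of twisted arcs, and $e_1^*a\cdot e_2^*b$ restricts to $a\times b$. (The sections agree with the constant ones after a finite \'etale cover of $B\setminus0$, which does not affect rational classes.) It follows that
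\begin{equation}\label{eq.compute}
a\star b=\nu_{0*}(e_1^*a\cdot e_2^*b)\qquad\text{if $\nu$ is proper,}
\end{equation}
where $\nu_0\colon\cN_0\to\cL$ is the fiber over $t=0$, and the exponents of $q$ on $a$ and $b$ are taken in $(-1,0]$.

\begin{prop}\label{prop.unit}
For $a\in A(\ix^s)$ and $b\in A(\ix)$ we have $(q^ca)\star b=q^c(a\cdot b|_{\ix^s})$. In particular, the fundamental class of the untwisted sector is the identity of $\Ain(\ix,L)$.
\end{prop}
\begin{proof}
Take $H$ cyclic of the order $r$ of $s$, and $h=1$. Then $\Sigma=\Spec\nc[z^{1/r},t]$. An equivariant lattice over $\Lambda$ is a flag in the fiber of $\Lambda$ at $z=0$, and regularity of $u$ is a closed condition. So $\nu$ is proper. The fiber $\cN_0$ is a stack of twisted arcs, and \eqref{eq.compute} gives the formula.
\end{proof}

\subsection{Deligne-Mumford stacks}

\begin{thm}\label{thm.orb}
If $\ix$ is Deligne-Mumford, then $\Ain(\ix)=\Aorb(\ix)$ as rings.
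\end{thm}
\begin{proof}
A non-trivial cocharacter has no fixed point in $X$, so $\Ain(\ix)=A(I\ix)$ by Theorem~\ref{thm.sectors}. Let $H$ be the quotient of the free group on $g,h$ by the intersection of its normal subgroups of index at most the largest order of a stabilizer. Then $H$ is finite, and $\II\ix$ is the stack of maps $BH\to\ix$.

\emph{The special fiber.} Let $\cJ$ and $\cN^+$ be the stacks of maps to $\ix$ from the completions of $[\widetilde\Sigma_0/H]$ and $[\Sigma_0^+/H]$. Then $\cJ$ is the stack of all twisted arcs, and $\cN^+=\II\ix\times_{\mu,I\ix}\cJ$. Restriction gives maps
\[
\cN_0\overset{i}{\longrightarrow}\cN^+\longrightarrow\cJ ,
\]
the second of which is a base change of the finite map $\mu$. \'Etale locally, $\ix$ is a finite quotient of a vector space $U$, and $i$ is the inclusion $(U\otimes\widehat\cO_{\Sigma_0})^H\subset(U\otimes\widehat\cO_{\Sigma_0^+})^H$. Thus $i$ is a regular closed embedding. Filter its normal bundle by order of vanishing. By \eqref{eq.gaps}, the associated graded bundle is the pullback of $\cR$. Both $\cN_0$ and $\cN^+$ are limits of towers over $\II\ix$, so $i^*$ is an isomorphism, and the self-intersection formula gives $i_*1=\euler(\cR)$.

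The two maps $\nu_0$ and $\cN_0\to\cJ\to\cL$ differ only in the choice of lattices. So they lift to a map $\cN_0\to\cL\times_\cQ\cL$, which is proper because its second component is. Hence $\nu_0$ is proper, and the two maps induce the same pushforward to $\Ain(\ix)$. The right side of \eqref{eq.compute} is therefore \eqref{eq.orb}.

\emph{Properness of $\nu$.} Since $\nu$ descends to a morphism of finite type, and $\nc[[\tau]]$-points lift through towers, it suffices to check the valuative criterion for $R=\nc[[\tau]]$. We already know that $\nu$ is proper over $t\neq0$ and over $t=0$. So we may assume that $t=\tau^n$ with $n>0$.

Let $(u,\Lambda)\in\cL_B(R)$. The pullback of $\ix$ along the associated map $\Spec R[[z]]\to M$ has the form $[S/\Gamma]$, where $\Gamma$ is a stabilizer and $S$ is finite over $R[[z]]$. The loop $u$ defines a $\Gamma$-torsor on the complement of the plane curve germ $z(z-\tau^{ne})=0$. This curve is weighted homogeneous and monic in $z$. By the Zariski-van Kampen theorem, the fundamental group of the complement is generated by the two meridians in a line $\tau=\text{constant}$. By the choice of $H$, the torsor becomes trivial on $\Sigma_R=\Sigma\times_{\A^2}\Spec R[[z]]$ away from $\pi=0$.

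The scheme $\Sigma_R$ is normal, being flat over $R$ with normal generic fiber and reduced special fiber. So the resulting equivariant map to $S$ extends across $\pi=0$, and $u$ extends to a point of $\cN(R)$. Because $\ix$ is separated, such an extension is unique, both over $R$ and over its fraction field. If $(u,\Lambda)$ lifts to $\cN$ generically, then the lattices of the extension agree with $\Lambda$ generically, and hence over $R$. Thus $\nu$ is proper, and \eqref{eq.compute} applies.
\end{proof}

\begin{rem}
The total space of a vector bundle $E$ on $\ix$ again satisfies our hypotheses. By \cite[\S4.1]{EJK16}, applying the construction to it extends the $\star_{E^+}$ product to Artin stacks.
\end{rem}

\section{Orbifold Chow rings and wall crossing}

\subsection{The limit at $q=0$}
After replacing $L$ by a power, we may assume that the $\cO_M$-algebra $\bigoplus_{k\ge0}p_*L^k$ is generated in degree one. The semistable locus $\iy=[X^{ss}/G]$ is the locus where $p_*L$ generates $L$. Its good moduli space is $M_L=\Proj\bigoplus p_*L^k$. No crepancy assumption is needed in the next theorem.

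\begin{thm}\label{thm.kirwan}
Suppose that $\iy$ is Deligne-Mumford. Then the symbols $q^ca$ with $c\ge0$ span a $\Q[q]$-subalgebra $F\subset\Ain(\ix,L)$ with $F[q^{-1}]=\Ain(\ix,L)$. There is a ring isomorphism
\[
F/qF\cong\Aorb(\iy)
\]
which sends $q^0a$ to the restriction of $a$, and $q^ca$ to zero for $c>0$.
\end{thm}
\begin{proof}
Regard local sections $\phi$ of $p_*L$ as semi-invariant functions on $X$. For $j\in\Z$, let $\cB^{\ge j}\subset\cB$ be the locus where $\ord\phi(u)\ge j$ for all $\phi$, and put $F^j=\Ain(\cB^{\ge j})$. The operator $q$ maps $F^j$ isomorphically to $F^{j+1}$, and $\Ain(\ix,L)$ is the direct limit of the $F^j$ as $j\to-\infty$.

On $\cH_x$ we have $\ord\phi(u)\geq\chi(x)$. Conversely, if $u\in\cB^{\ge0}(\nc)$, then $(u,1)$ is a bounded loop in the total space of $L^{-1}$. Extending it to a twisted arc shows that $u\in\cH_b$ for some $b$ with $\chi(b)\ge0$. So for $j=0,1$ we may apply Lemma~\ref{lm.convex} to $\cB^{\geq j}$, with
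\[
Z^j_x=\cH_x\cap\cB^{\ge j}\ \text{ if }\chi(x)\ge0,\qquad Z^j_x=\emptyset\ \text{ if }\chi(x)<0 .
\]
We compare the two resulting presentations.

\emph{Generators.} If $\chi(x)>0$, then $Z^1_x=Z^0_x=\cH_x$, because orders are integers. If $\chi(x)=0$, then $Z^1_x$ is the preimage in $\cH_x$ of the unstable locus $\ix^s\setminus\iy^s$. We claim that the localization sequence
\begin{equation}\label{eq.perfect}
0\to A(\ix^s\setminus\iy^s)\to A(\ix^s)\to A(\iy^s)\to0
\end{equation}
is exact on the left. By Luna's theorem \cite{Lu75}, a point of $X^s$ is unstable for $G$ exactly when it is unstable for $G^s$. The unstable locus is therefore a union of the smooth strata of \cite{Kir84}. Each stratum retracts onto a quotient stack with a central $\Gm$ in its stabilizers, acting on the normal bundle with non-zero weights. So the Euler class of the normal bundle is not a zero divisor. A class in the kernel of the first map thus vanishes on an open stratum, and comes from the remaining strata. The claim follows by induction.

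\emph{Relations.} Let $x\preceq x'$ be distinct, with $\chi(x),\chi(x')\ge0$. We claim that $\cH_{x'}\subset\cB^{\ge1}$. This is clear if either value is positive. If both are zero, then the sector of $x'$ is fixed by the non-zero cocharacter $x'-x$. It is entirely unstable, since $\iy$ is Deligne-Mumford, and the claim follows. Hence the relations for $F^1$ and for $F^0$ come from the same groups $A(\cJ_{x'})$.

Since $L$ descends to $M_L$, every non-empty sector of $\iy$ has $\chi(s)=1$. So it occurs exactly once among the $x$ with $\chi(x)=0$. Summing \eqref{eq.perfect} and dividing by the common relations gives an exact sequence
\begin{equation}\label{eq.F}
0\to F^1\to F^0\to A(I\iy)\to0 .
\end{equation}
All the maps $F^{j+1}\to F^j$ are therefore injective. Thus $F^0=F$ and $F^1=qF$.

\emph{Products.} The condition that $\phi(u)\in O$ for all $\phi$ defines closed substacks $\cL_k^{\ge0}\subset\cL_k$, compatible with separating and merging the poles. Hence $F$ is a subring. Consider the open substack of $\cL_k^{\geq0}$ on which the $\phi(u)$ generate the unit ideal. It consists of the loops in $\iy$ which are bounded over $M_L$, with the lattice in $L$ given by $\cO_{M_L}(1)$. This is the stack $\cL_k$ for the presentation $\iy=[(X^{ss}/G_0)/G_1]$, which is consequently admissible. Restriction to an open substack commutes with $0^!$. So the last map of \eqref{eq.F} is a ring homomorphism $F\to\Ain(\iy)$, and Theorem~\ref{thm.orb} completes the proof.
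\end{proof}

Now consider a wall between two chambers for the action of a reductive group on a smooth variety which is projective over an affine variety. Let $\ix$ be the semistable stack on the wall. The two adjacent quotients $\iy_\pm\subset\ix$ are the semistable loci of $L^{\pm1}$ for a line bundle $L$ \cite{Th96}. We take $L$ sufficiently divisible.

\begin{crl}\label{crl.wall}
Suppose that $\iy_+$ and $\iy_-$ are Deligne-Mumford. Then $\Ain(\ix,L)$ extends to a quasi-coherent sheaf of algebras on $\Pro^1_\Q$ which is flat at $0$ and $\infty$, with fibers $\Aorb(\iy_+)$ and $\Aorb(\iy_-)$ at these points.

If $\ix$ is crepant, this sheaf is graded. If in addition the Chow groups of the sectors are finite-dimensional in each degree, as for any quotient of a representation, then the graded rings $\Aorb(\iy_\pm)$ are fibers of one finite flat family of graded algebras over $\Pro^1_\Q$.
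\end{crl}
\begin{proof}
Replacing $L$ by $L^{-1}$ replaces $q$ by $q^{-1}$. Glue the two subalgebras given by Theorem~\ref{thm.kirwan}, and use Proposition~\ref{prop.age} for the grading. Modulo $\widetilde W_1$ there are finitely many cells with $0\le\chi<1$, and the points of a cell give the same classes. So under the last hypothesis each graded piece of the sheaf is coherent. The torsion subsheaf is an ideal supported away from $0$ and $\infty$, and the quotient by it is the required family.
\end{proof}

\subsection{An example with $\Pro(1,3,3)$}
Let $\Gm$ act on $\A^3$ with weights $(1,3,3)$. Put $\ix=[\A^3/\Gm]$, and let $L$ have weight $3$. Write $\xi$ for the first Chern class of the weight-one character, $\omega=e^{2\pi i/3}$, and $\one_s$ for the fundamental class of $\ix^s$. The cube roots of unity divide the circle into three arcs. By \eqref{eq.hall}, each arc gives a relation between its two endpoints:
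\[
9\xi^3=q\,\one_{\omega^{-1}},\qquad 9\xi^2\,\one_{\omega^{-1}}=q\,\one_\omega,\qquad 9\xi^2\,\one_\omega=q .
\]
Thus $\xi$ is invertible, and Proposition~\ref{prop.unit} determines the product. With $y=\one_\omega$ we find $y^2=\one_{\omega^{-1}}$ and $y^3=\xi$, so
\[
F=\Q[y,q]/(9y^7-q).
\]
Setting $q=0$ gives $\Aorb(\Pro(1,3,3))=\Q[y]/(y^7)$, in agreement with the orbifold multiplication table in \cite[\S4.4]{EJK16}.

\subsection{An example with a crepant resolution}
Now let $\Gm$ act on $\A^4$ with weights $(1,1,1,-3)$, and again let $L$ have weight $3$. Then $\iy_-=[\A^3/\mu_3]$, and $\iy_+$ is its crepant resolution, the total space of $\cO_{\Pro^2}(-3)$. The relations are
\[
\xi^3=-3q\xi\,\one_{\omega^{-1}},\qquad \one_{\omega^{-1}}=-3q\xi\,\one_\omega,\qquad\one_\omega=-3q\xi,
\]
so that
\[
\Ain(\ix,L)=\Q[q^{\pm1},\xi]\big/\bigl((1+27q^3)\,\xi^3\bigr).
\]
Modulo torsion, the family has the basis $1,\xi,\xi^2$ near $q=0$ and the basis $1,\one_\omega,\one_{\omega^{-1}}$ near $q=\infty$. The torsion is supported at $q^3=-1/27$, which is the conifold point of local $\Pro^2$.

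\end{document}
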